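\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arcsinh}{arcsinh}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title{The Worst-Case Minimum Distance of Intersymbol Interference Channels with Long Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem, going back to Magee and Proakis (1973) and to Anderson and Foschini (1975), of finding the smallest minimum distance that a unit-energy intersymbol interference channel with $L$ taps can have under $M$-level signaling. We show that this distance is $\exp\{-\Theta(\sqrt L)\}$ for every fixed $M$. The constant in the exponent is determined within a factor that never exceeds two and that tends to one as $M$ grows. When $M$ and $L$ both grow, at any relative speed, the exponent is found exactly to first order. Both the upper and the lower bounds rest on a sharp inequality between the peak gain of a filter and its Gaussian information rate, for which Chebyshev filters are extremal. We also show that a loss of the same order is incurred by the information rate, and hence by every receiver.
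\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{ince} the work of Forney \cite{Forney}, it has been known that the high signal-to-noise ratio (SNR) performance of maximum-likelihood sequence estimation (MLSE) over a channel with intersymbol interference (ISI) is governed by the minimum distance between noiseless output sequences. It is then natural to ask how small this distance can be when only the energy and the length of the impulse response are given. The answer is the SNR margin that an optimal receiver needs in order to cope with every channel of that length.

This question was raised by Magee and Proakis \cite{MP}, who evaluated it for responses of up to ten symbol intervals, and it was studied further by Anderson and Foschini \cite{AF}. The resulting worst-case channels and their losses have become textbook material \cite{PS}. More recently, Rajatheva \cite{Raj} considered the strict monotonicity of the worst-case distance in the channel length. For long channels, the two standard estimates are far apart. Denote by $d_M(L)$ the worst-case distance for $M$ levels and $L$ taps, normalized to be one in the absence of ISI. Then
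\begin{equation}
2^{1-L}\le d_M(L)\le 2\sin\frac{\pi}{2(L+1)}. \label{eq:old}
\end{equation}
The lower bound is Mahler's inequality \cite{Mahler}, or equivalently, a bound on the distance seen by the zero-forcing decision-feedback equalizer (DFE). The upper bound comes from an error event of two symbols. Thus, in decibels, \eqref{eq:old} leaves the loss anywhere between logarithmic and linear in $L$. To the best of our knowledge, its true order has not been determined.

In this paper, we show that the order is $\sqrt L$. In the special case of binary signaling, our result reads
\begin{equation}
(1-o(1))\sqrt{2L\ln2}\;\le\;\ln\frac1{d_2(L)}\;\le\;(2+o(1))\sqrt{2L\ln 2}. \label{eq:binary}
\end{equation}
For large alphabets the gap between the constants closes, and we obtain a single formula that covers the whole transition from a loss of order $\sqrt L$ to a loss of order $L$. For a fixed alphabet, we do not determine the exact constant.

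The closest mathematical results are those of Borwein and Erd\'elyi \cite{BE} and of Borwein, Erd\'elyi and K\'os \cite{BEK}. In particular, it is shown in \cite{BE} that the least possible maximum of a nonzero polynomial with coefficients in $\{0,\pm1\}$, on an arc of the unit circle of small length $\alpha$, is $\exp\{-\Theta(1/\alpha)\}$. Combined with a good window function, this already gives an upper bound of the form $e^{-c\sqrt L}$ with an unspecified $c>0$. From these works we take the idea of using subharmonicity on a contour that touches the unit circle (see also \cite{DOS}). Our problem has two additional features. First, the fixed arc is replaced by an arbitrary filter, which is optimized jointly with the error sequence. Second, we seek the constants. Both are handled by one inequality, which we derive from two standard facts on the nonlinear Fourier transform \cite{TT}. For the existence of bad error sequences, we use cube slicing in the manner of Bombieri and Vaaler \cite{BV}.

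Section \ref{sec:model} fixes the notation and defines the problem. The results are stated and discussed in Section \ref{sec:main}, and Section \ref{sec:ex} illustrates them. Section \ref{sec:tools} explains the method and collects the facts that we quote. The theorems are proved in Section \ref{sec:proofs}, with two lemmas deferred to the appendices, and Section \ref{sec:conc} concludes.

\section{Notation Conventions and Problem Formulation}\label{sec:model}

\subsection{Notation Conventions}
A finite sequence $(p_0,p_1,\ldots)$ is identified with the polynomial $p(z)=\sum_jp_jz^j$, so that convolution becomes multiplication. We write $\norm p_1$ and $\norm p_2$ for the $\ell_1$ and $\ell_2$ norms of the coefficients, and $\norm p_\infty=\max_{|z|=1}|p(z)|$ for the peak gain. If $\deg p<L$, then
\begin{equation}
\norm p_2\le\norm p_\infty\le\norm p_1\le\sqrt L\norm p_2. \label{eq:norms}
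\end{equation}
Logarithms are natural, and rates are in nats. For $c,x\ge0$, define
\begin{align}
\Psi_L(c)&=\sinh\left(L\arccosh e^{c/L}\right),\\
\phi(x)&=\arccosh(e^x)-x=\ln\left(1+\sqrt{1-e^{-2x}}\right).
\end{align}
Both functions are increasing. The function $\phi$ is concave, with $\phi(0)=0$ and $\phi(\infty)=\ln2$. The inequalities $\cosh y\le e^{y^2/2}$ and $\ln(1+y)\le y$ give
\begin{equation}
\sqrt{2x}-x\le\phi(x)\le\sqrt{2x}. \label{eq:phi}
\end{equation}
Since $e^y/4\le\sinh y\le e^y$ for $y\ge1/2$, we have, whenever $Lc\ge1/8$,
\begin{equation}
c+L\phi(c/L)-\ln4\le\ln\Psi_L(c)\le c+L\phi(c/L). \label{eq:psi}
\end{equation}
In particular, $\ln\Psi_L(c)=\sqrt{2Lc}+O(1)$ as $L\to\infty$, uniformly for $c$ in compact subsets of $(0,\infty)$.

\subsection{Model and Problem Formulation}
The channel is
\begin{equation}
Y_k=\sum_{j=0}^{L-1}h_jX_{k-j}+W_k,
\end{equation}
where the inputs take values in $\{0,1,\ldots,M-1\}$, $M\ge2$, and $\{W_k\}$ is white Gaussian noise of variance $1/\gamma$. Up to a shift, which plays no role, this is $M$-level pulse amplitude modulation (PAM). The response $h$ belongs to the set $\mathcal H_L$ of real polynomials with $\deg h<L$ and $\norm h_2=1$.

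An \emph{error sequence} is a nonzero polynomial $a$, of any degree, whose coefficients are integers of modulus at most $M-1$. These are exactly the nonzero differences between input sequences of a common finite length. Let $\mathcal A_M$ denote their set.

\begin{definition}[Worst-Case Minimum Distance]
\begin{equation}
d_M(L)=\inf_{h\in\mathcal H_L}\ \inf_{a\in\mathcal A_M}\norm{ah}_2.
\end{equation}
\end{definition}

The worst-case loss of MLSE relative to the ISI-free channel is $20\log_{10}(1/d_M(L))$ dB. Our analysis goes through the following functional.

\begin{definition}[Gaussian Rate]
For a complex polynomial $p$,
\begin{equation}
C(p)=\frac1{4\pi}\int_0^{2\pi}\ln\left(1+|p(e^{i\theta})|^2\right)d\theta.
\end{equation}
\end{definition}

For real $h$, $C(\sqrt\gamma\,h)$ is the information rate of the channel under white Gaussian inputs of unit power \cite{HM}. For inputs that are i.i.d.\ and uniform on $\{0,\ldots,M-1\}$ at times $0,\ldots,n-1$, and zero at all other times, we write
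\begin{equation}
I_M(h,\gamma)=\liminf_{n\to\infty}\frac1nI(X_0,\ldots,X_{n-1};Y_0,\ldots,Y_{n+L-2}).
\end{equation}

\section{Main Results and Discussion}\label{sec:main}

We begin with a fixed alphabet. Let
\begin{equation}
\lambda_M=\min_{0<\rho<1}\frac{1}{1-\rho}\ln\frac{2(M-1)}{\rho}. \label{eq:lambda}
\end{equation}

\begin{theorem}[Fixed Alphabet]\label{th:fixed}
For every $M\ge2$,
\begin{equation}
\sqrt{2\ln M}\le\liminf_{L\to\infty}\frac{\ln(1/d_M(L))}{\sqrt L}\le\limsup_{L\to\infty}\frac{\ln(1/d_M(L))}{\sqrt L}\le\sqrt{2\lambda_M}.
\end{equation}
Moreover, $\lambda_M\le4\ln M$ for all $M$, and $\lambda_M\le\ln M+\ln\ln M+O(1)$ as $M\to\infty$.
\end{theorem}

Thus, neither side of \eqref{eq:old} has the correct order. The next theorem gives the exact leading term for growing alphabets.

\begin{theorem}[Large Alphabets]\label{th:joint}
If $L\to\infty$ and $M\to\infty$, with no restriction on their relative speed, then
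\begin{equation}
\ln\frac1{d_M(L)}=(1+o(1))\,L\ln\left(1+\sqrt{1-M^{-2/L}}\right).
\end{equation}
In particular, $\ln(1/d_M(L))=(1+o(1))\sqrt{2L\ln M}$ if, in addition, $\ln M=o(L)$.
\end{theorem}

Behind these limits there are explicit bounds for finite lengths. For $B\ge1$ and $0<\rho<1$, put
\begin{equation}
c_\rho(B)=\frac{1+\rho}{1-\rho}\ln\frac{2B}{\rho}.
\end{equation}

\begin{theorem}[Finite Lengths]\label{th:finite}
For all integers $M\ge2$ and $L,N\ge1$, and all $0<\rho<1$,
\begin{equation}
\frac{M-1}{\Psi_L\big(c_\rho(M-1)\big)}\le d_M(L)\le\frac{M\sqrt{L(N+L)}}{\Psi_L\big(\frac{N}{N+L}\ln M\big)}. \label{eq:finite}
\end{equation}
The upper bound already holds when error sequences are restricted to length $N$.
\end{theorem}

The function $\Psi_L$ appears on both sides of \eqref{eq:finite} because it is the solution of the following extremal problem.

\begin{theorem}[Peak Gain and Gaussian Rate]\label{th:peak}
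Every complex polynomial $p$ with $\deg p<L$ satisfies
\begin{equation}
\norm p_\infty\le\Psi_L(C(p)). \label{eq:peak}
\end{equation}
For every $c>0$, there is a real polynomial $H_{L,c}$ of degree less than $L$ with $C(H_{L,c})=c$ and $\norm{H_{L,c}}_\infty=\Psi_L(c)$.
\end{theorem}

\begin{corollary}\label{cor}
For $R>0$, let $\gamma_L(R)$ be the least $\gamma$ such that $C(\sqrt\gamma\,h)\ge R$ for all $h\in\mathcal H_L$. Then
\begin{equation}
\Psi_L(R)^2/L\le\gamma_L(R)\le\Psi_L(R)^2.
\end{equation}
Hence, for fixed $R$, $\ln\gamma_L(R)=2\sqrt{2LR}+O(\ln L)$.
\end{corollary}

Comparing Corollary \ref{cor} with Theorem \ref{th:joint} explains the constant. For large $M$ with $\ln M=o(L)$, the worst-case loss of uncoded $M$-PAM equals, to first order in decibels, the worst-case SNR required by an ideal Gaussian code of rate $\ln M$.

One might suspect that the small distances come from long error events, too unlikely to affect the actual error rate. Our last theorem shows that the loss is real.

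\begin{theorem}[Information Rate]\label{th:rate}
Fix $M\ge2$ and $s>0$. Let $\gamma=\exp\{2\sqrt{2Ls}\}$ and $J_L=\inf_{h\in\mathcal H_L}I_M(h,\gamma)$. Then:

a) $\limsup_{L\to\infty}J_L\le s$.

b) If $s>\lambda_M$, then $J_L\to\ln M$.
\end{theorem}

By Fano's inequality, part a) implies that for $s<\ln M$ there are channels in $\mathcal H_L$ on which the symbol error rate of every detector stays bounded away from zero as $L\to\infty$.

\begin{remark}
Our lower bounds on the distance use only that the first nonzero error has modulus at least one and that all errors are bounded, and they allow complex coefficients. Hence, the inequalities on the distance in Theorems \ref{th:fixed} and \ref{th:finite} also hold for square $M^2$-point quadrature amplitude modulation over complex channels, with $M-1$ replaced by $\sqrt2(M-1)$ in \eqref{eq:lambda} and on the left-hand side of \eqref{eq:finite}.
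\end{remark}

\section{Examples}\label{sec:ex}

\begin{example}
Let $M=2$. Theorem \ref{th:fixed} gives \eqref{eq:binary}. For large $L$, the worst-case loss therefore lies between $10.2\sqrt L$ dB and $20.5\sqrt L$ dB. Taking $\rho=1/5$ in Theorem \ref{th:finite}, and using \eqref{eq:phi} and \eqref{eq:psi}, we also get
\begin{equation}
d_2(L)\ge10^{-3/2}e^{-2.63\sqrt L}\qquad\text{for every }L.
\end{equation}
These estimates describe long channels. For short ones, the computations in \cite{MP,AF} are more accurate.
\end{example}

\begin{example}
Let $u>0$ be defined by $L\ln\cosh u=c$. The extremal filter, constructed in \eqref{eq:cheb} below, has the amplitude response
\begin{equation}
|H_{L,c}(e^{i\theta})|=\sinh u\,\big|U_{L-1}\big(\cosh u\,\cos(\theta/2)\big)\big|,
\end{equation}
where $U_{L-1}$ is the Chebyshev polynomial of the second kind. This follows by applying the Cayley--Hamilton theorem to \eqref{eq:cheb}. For fixed $c$, we have $u\sim\sqrt{2c/L}$. Thus, $H_{L,c}$ is a low-pass filter whose main lobe is about $|\theta|\le\sqrt{8c/L}$ and whose peak log-gain is about $\sqrt{2Lc}$. On such a channel, the $\ln M$ nats of each symbol must pass through a band of width $\Theta(L^{-1/2})$. This requires $\Theta(\sqrt L)$ nats per degree of freedom, which is the origin of the square root.
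\end{example}

\begin{example}
Let $\ln M=xL$ for a fixed $x>0$. By Theorem \ref{th:joint}, $\ln(1/d_M(L))\sim L\phi(x)$. As $x\to\infty$, $\phi(x)$ increases to $\ln2$, the exponent of the lower bound in \eqref{eq:old}. Thus, in the worst case, MLSE has the same first-order exponent as the zero-forcing DFE when $\ln M\gg L$, and a much smaller one when $\ln M\ll L$.
\end{example}

\section{Proof Outline and Tools}\label{sec:tools}

\subsection{Proof Outline}
Suppose that $\norm{ah}_2=d$ is small, and scale the channel by $(M-1)/d$. Wherever the scaled channel is large, $a$ must be correspondingly small. On the other hand, the first nonzero coefficient of $a$ is an integer, so Jensen's inequality prevents the average of $\ln|a|$ from being negative. Together, these facts bound the Gaussian rate of the scaled channel. Theorem \ref{th:peak} then bounds its peak gain, and hence $1/d$.

Since error sequences may be arbitrarily long, there is no uniform bound on $|a|$ on the unit circle. We therefore average over a smaller circle, which touches the unit circle at the peak of $|h|$. The channel keeps its peak value there, and the average of the available bound on $\ln|a|$ is a constant that does not depend on $L$.

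In the other direction, if the Gaussian rate of a filter is below $\ln M$, then a volume argument yields an error sequence that the filter maps to a bounded sequence. Applying this to $H_{L,c}$, and normalizing its energy, gives a channel with a very small distance.

\subsection{Background}
We use the following classical facts.

\emph{1) Spectral factorization \cite{Simon}:} A strictly positive trigonometric polynomial equals $|A|^2$ on the unit circle, for a polynomial $A$ with $A(0)>0$ and no zeros in the closed unit disc.

\emph{2) Poisson--Jensen inequality:} For $0\le\rho<1$ and $\zeta=e^{i\theta}$, let $P_\rho(\theta)=(1-\rho^2)/|\zeta+\rho|^2$. This kernel has mean one, and it is at least $(1-\rho)/(1+\rho)$. Every nonzero polynomial $f$ satisfies
\begin{equation}
\ln|f(-\rho)|\le\frac1{2\pi}\int_0^{2\pi}P_\rho(\theta)\ln|f(\zeta)|\,d\theta, \label{eq:jensen}
\end{equation}
with equality if $f$ has no zeros in the open unit disc.

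\emph{3) Vaaler's theorem \cite{Vaaler}:} The intersection of the cube $(-1/2,1/2)^m$ with any $N$-dimensional linear subspace has $N$-dimensional volume at least one.

\emph{4) Minkowski's theorem \cite{Cassels}:} A convex subset of $\mathbb R^N$ that is symmetric about the origin and has volume larger than $2^N$ contains a nonzero integer point.

\emph{5) Mahler's inequality \cite{Mahler}:} Let $\mathcal M(p)$ be the geometric mean of $|p|$ on the unit circle. If $\deg p<L$, then $\mathcal M(p)\ge2^{1-L}\norm p_1$. Since $\mathcal M(a)\ge1$ for $a\in\mathcal A_M$, it follows that $\norm{ah}_2\ge\mathcal M(a)\mathcal M(h)\ge2^{1-L}$ for $h\in\mathcal H_L$.

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:peak} and Corollary \ref{cor}}
We run the Schur recursion. Identity \eqref{eq:planch} and inequality \eqref{eq:l1} below are the Plancherel identity and the $\ell_1$ bound of nonlinear Fourier analysis \cite{TT}. We include their short derivations.

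Call a pair of polynomials $(A,p)$ \emph{admissible} if $A(0)>0$, $A$ has no zeros in the closed unit disc, and $|A|^2-|p|^2=1$ on the unit circle. Such a pair has three properties.
\begin{itemize}
\item By the maximum principle, $|p/A|<1$ in the closed disc.
\item By the equality case of \eqref{eq:jensen} with $\rho=0$, $\ln A(0)=C(p)$.
\item Since $A(0)\ne0$, the highest frequency present in $|A|^2$ is $\deg A$. Hence $\deg A\le\deg p$ if $p\neq0$, and $A=1$ if $p=0$.
\end{itemize}

Let $p^{(0)}=p$, and complete it to an admissible pair $(A^{(0)},p^{(0)})$ by factoring $1+|p|^2$. Given an admissible pair $(A^{(j)},p^{(j)})$, let $f_j=p^{(j)}(0)/A^{(j)}(0)$, write $|f_j|=\tanh u_j$ with $u_j\ge0$, and define
\begin{equation}
A^{(j+1)}=\big(A^{(j)}-\bar f_jp^{(j)}\big)\cosh u_j,\qquad
zp^{(j+1)}=\big(p^{(j)}-f_jA^{(j)}\big)\cosh u_j. \label{eq:schur}
\end{equation}
The last expression vanishes at $z=0$, so $p^{(j+1)}$ is a polynomial. Expanding the squares shows that $|A^{(j+1)}|^2-|p^{(j+1)}|^2=1$ on the circle. Also, $A^{(j+1)}$ has no zeros in the closed disc, because $|p^{(j)}/A^{(j)}|<1$ there, and $A^{(j+1)}(0)=A^{(j)}(0)/\cosh u_j$. Thus, the new pair is admissible.

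By the third property, each step lowers the degree of $p^{(j)}$ until it becomes the zero polynomial. Hence $p^{(L)}=0$ and $A^{(L)}=1$. It follows that
\begin{equation}
C(p)=\ln A^{(0)}(0)=\sum_{j=0}^{L-1}\ln\cosh u_j. \label{eq:planch}
\end{equation}
Inverting \eqref{eq:schur} gives
\begin{equation}
A^{(j)}=\big(A^{(j+1)}+\bar f_jzp^{(j+1)}\big)\cosh u_j,\qquad
p^{(j)}=\big(f_jA^{(j+1)}+zp^{(j+1)}\big)\cosh u_j.
\end{equation}
Therefore, on the circle, $|A^{(j)}|+|p^{(j)}|\le e^{u_j}(|A^{(j+1)}|+|p^{(j+1)}|)$. Since $|A^{(0)}|+|p|=\exp\{\arcsinh|p|\}$ there, we obtain
\begin{equation}
\arcsinh\norm p_\infty\le\sum_{j=0}^{L-1}u_j. \label{eq:l1}
\end{equation}
Let $\bar u$ be the average of $u_0,\ldots,u_{L-1}$. By the convexity of $\ln\cosh$ and \eqref{eq:planch}, $\ln\cosh\bar u\le C(p)/L$. Together with \eqref{eq:l1}, this proves \eqref{eq:peak}.

For the equality case, let $u=\arccosh e^{c/L}$, and define
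\begin{equation}
\begin{pmatrix}A\\H_{L,c}\end{pmatrix}=\begin{pmatrix}\cosh u&z\sinh u\\ \sinh u&z\cosh u\end{pmatrix}^{L}\begin{pmatrix}1\\0\end{pmatrix}. \label{eq:cheb}
\end{equation}
Each multiplication by the matrix preserves admissibility, by the same reasoning as above. The first multiplication produces constants, so $\deg H_{L,c}<L$. Setting $z=0$ gives $C(H_{L,c})=\ln A(0)=L\ln\cosh u=c$. Setting $z=1$ gives $H_{L,c}(1)=\sinh(Lu)=\Psi_L(c)$. This proves the theorem. For later use, note that \eqref{eq:norms} implies
\begin{equation}
\norm{H_{L,c}}_2\ge\Psi_L(c)/\sqrt L. \label{eq:energy}
\end{equation}

As for the corollary, every $h\in\mathcal H_L$ has $\norm h_\infty\ge1$. So if $\sqrt\gamma\ge\Psi_L(R)$, then \eqref{eq:peak} forces $C(\sqrt\gamma\,h)\ge R$. Conversely, for $h=H_{L,R}/\norm{H_{L,R}}_2$, the rate is below $R$ whenever $\sqrt\gamma<\norm{H_{L,R}}_2$, and \eqref{eq:energy} applies. \hfill$\square$

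\subsection{Proof of Theorem \ref{th:finite}}
\emph{Step 1 (lower bound):} For $B\ge1$, let $\delta_L(B)$ be the infimum of $\norm{ah}_2$ over all complex polynomials $a$ and $h$ such that
\begin{equation}
|a_0|\ge1,\qquad\max_j|a_j|\le B,\qquad\deg h<L,\qquad\norm h_2=1. \label{eq:class}
\end{equation}
Dividing an error sequence by a power of $z$ does not change $\norm{ah}_2$. Hence $d_M(L)\ge\delta_L(M-1)$. The following lemma is established in Appendix \ref{app:circle}.

\begin{lemma}\label{lem:circle}
Let $a$ and $h$ satisfy \eqref{eq:class}, let $0<\rho<1$, and put
\begin{equation}
\kappa=\frac{B}{\norm{ah}_2},\qquad\tilde h(\zeta)=h\Big(\frac{\rho+\zeta}{1+\rho}\Big).
\end{equation}
Then $C(\kappa\tilde h)\le c_\rho(B)$.
\end{lemma}

Replacing $a(z)$ and $h(z)$ by $a(\omega z)$ and $h(\omega z)$, with $|\omega|=1$, preserves \eqref{eq:class} and $\kappa$. We may therefore assume that $|h(1)|=\norm h_\infty\ge1$. Now $\tilde h$ is a polynomial of degree less than $L$, and $\tilde h(1)=h(1)$. Theorem \ref{th:peak} and Lemma \ref{lem:circle} yield
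\begin{equation}
\kappa\le|\kappa\tilde h(1)|\le\Psi_L(c_\rho(B)). \label{eq:kappa}
\end{equation}
Thus $\delta_L(B)\ge B/\Psi_L(c_\rho(B))$, which gives the left-hand side of \eqref{eq:finite}.

\emph{Step 2 (upper bound):} For a real polynomial $p$ with $\deg p<L$, let $T_N(p)$ be the $(N+L-1)\times N$ matrix of multiplication by $p$, acting on polynomials of degree less than $N$. We need a finite form of Szeg\H{o}'s formula, which is established in Appendix \ref{app:det}.

\begin{lemma}\label{lem:det}
$\ln\det\big(I+T_N(p)^{\mathsf T}T_N(p)\big)\le2(N+L-1)C(p)$.
\end{lemma}

Let $c=\frac N{N+L}\ln M$, $H=H_{L,c}$ and $T=T_N(H)$. Let $\mathcal K$ be the set of $x\in\mathbb R^N$ such that all coordinates of $x$ and of $Tx$ have modulus less than $M$. The map $x\mapsto(x,Tx)$ multiplies $N$-dimensional volume by $\sqrt{\det(I+T^{\mathsf T}T)}$, and it carries $\mathcal K$ onto a central section of the cube $(-M,M)^{2N+L-1}$. By Vaaler's theorem and Lemma \ref{lem:det},
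\begin{equation}
\mathrm{Vol}(\mathcal K)\ge(2M)^Ne^{-(N+L-1)c}>2^N.
\end{equation}
Minkowski's theorem provides a nonzero integer point $a\in\mathcal K$. Its entries have modulus at most $M-1$, so $a\in\mathcal A_M$. Also, $\norm{aH}_2\le M\sqrt{N+L}$. Taking $h=H/\norm H_2$ and using \eqref{eq:energy}, we obtain the right-hand side of \eqref{eq:finite}. \hfill$\square$

\subsection{Proof of Theorem \ref{th:fixed}}
Take $N=L^2$ in \eqref{eq:finite}. By \eqref{eq:phi} and \eqref{eq:psi},
\begin{equation}
\ln\frac1{d_M(L)}\ge\sqrt{2L\cdot\frac{L}{L+1}\ln M}-O(\ln L)=\sqrt{2L\ln M}-O(\ln L).
\end{equation}

For the other direction, we sharpen \eqref{eq:kappa} by observing that $\tilde h$ is very close to a polynomial of lower degree. Fix $B$ and $\rho$, and write $c=c_\rho(B)$ and $\beta=1/(1+\rho)$. Let $a$ and $h$ satisfy \eqref{eq:class}, with $|h(1)|\ge1$ as before. If $S_j$ is a binomial random variable with parameters $j$ and $\beta$, then
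\begin{equation}
\tilde h(\zeta)=\sum_{j<L}h_j(1-\beta+\beta\zeta)^j=\sum_{j<L}h_j\,\mathbb E\,\zeta^{S_j}.
\end{equation}
Let $K=\lceil\beta L+L^{4/5}\rceil$, and let $p$ consist of the terms of $\tilde h$ of degree less than $K$. By Hoeffding's inequality and \eqref{eq:norms},
\begin{equation}
\|\tilde h-p\|_\infty\le\norm h_1\Pr\{S_L\ge K\}\le\sqrt L\,e^{-2L^{3/5}}=:\eta.
\end{equation}
The function $x\mapsto\frac12\ln(1+x^2)$ is $\frac12$-Lipschitz. Hence, Lemma \ref{lem:circle} gives $C(\kappa p)\le c+\kappa\eta/2$. By \eqref{eq:kappa}, $\kappa\le e^{O(\sqrt L)}$, so $\kappa\eta\to0$ uniformly in $a$ and $h$. Applying Theorem \ref{th:peak} to $\kappa p$, with $K$ in place of $L$, we get
\begin{equation}
\kappa(1-\eta)\le|\kappa p(1)|\le\Psi_K(c+o(1)).
\end{equation}
Since $K/L\to\beta$, it follows that
\begin{equation}
\limsup_{L\to\infty}\frac{\ln(1/\delta_L(B))}{\sqrt L}\le\sqrt{2\beta c}=\sqrt{\frac{2}{1-\rho}\ln\frac{2B}{\rho}}. \label{eq:delta}
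\end{equation}
Setting $B=M-1$ and minimizing over $\rho$ proves the upper bound $\sqrt{2\lambda_M}$.

Finally, the choice $\rho=1/4$ gives $\lambda_M\le\frac43\ln(8(M-1))\le4\ln M$, because $8(M-1)\le M^3$ for $M\ge2$. The choice $\rho=1/\ln M$ gives $\lambda_M\le\ln M+\ln\ln M+O(1)$. \hfill$\square$

\subsection{Proof of Theorem \ref{th:joint}}
Write $m=\ln M$ and $\Lambda=L\phi(m/L)$. We must show that $\ln(1/d_M(L))\sim\Lambda$. By \eqref{eq:phi} and the monotonicity of $\phi$, $\Lambda\ge\sqrt{2L\ln2}-\ln2$. Hence $\ln L=o(\Lambda)$. It suffices to treat the following two cases separately.

\emph{Case 1: $m\le L^2$.} Take $\rho=1/m$ and $c=c_\rho(M-1)$, so that $m\le c\le m+O(\ln m)$. Concavity and $\phi(0)=0$ give $L\phi(c/L)\le(c/m)\Lambda$. By \eqref{eq:finite} and \eqref{eq:psi},
\begin{equation}
\ln\frac1{d_M(L)}\le c-\ln(M-1)+\frac cm\Lambda=O(\ln L)+(1+o(1))\Lambda.
\end{equation}
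Next, take $N=L^4$ and $c'=mN/(N+L)$, so that $0\le m-c'\le1/L$. Now concavity gives $L\phi(c'/L)\ge(c'/m)\Lambda$. By \eqref{eq:finite} and \eqref{eq:psi},
\begin{equation}
\ln\frac1{d_M(L)}\ge c'-m+\frac{c'}m\Lambda-O(\ln L)=(1-o(1))\Lambda.
\end{equation}

\emph{Case 2: $m>L^2$.} Here $\Lambda\sim L\ln2$, and Mahler's inequality gives $\ln(1/d_M(L))\le L\ln2$. On the other hand, $d_M(L)$ is nonincreasing in $M$. Applying Case 1 to the alphabet size $\lfloor e^{L^2}\rfloor\le M$ gives $\ln(1/d_M(L))\ge(1-o(1))L\ln2$.

The last assertion of the theorem follows from \eqref{eq:phi}. \hfill$\square$

\subsection{Proof of Theorem \ref{th:rate}}
\emph{Part a):} Fix $s'>s$, and let $H=H_{L,s'}$ and $h=H/\norm H_2$. Let $\sigma^2=(M^2-1)/12$ be the input variance. By \eqref{eq:energy}, $\gamma\sigma^2\le\norm H_2^2$ for large $L$. The Gaussian law maximizes the output entropy for a given covariance. Hence, the mutual information over a block of $n$ inputs is at most
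\begin{equation}
\tfrac12\ln\det\big(I+\gamma\sigma^2T_n(h)^{\mathsf T}T_n(h)\big)\le\tfrac12\ln\det\big(I+T_n(H)^{\mathsf T}T_n(H)\big)\le(n+L-1)s',
\end{equation}
where the last step is Lemma \ref{lem:det}. Thus $J_L\le s'$ for large $L$, and $s'>s$ was arbitrary.

\emph{Part b):} We first show that an error is visible within a window of $N=L^2$ samples. Let $B=M-1$ and $\delta=\delta_L(B)$. Take $h\in\mathcal H_L$ and $a\in\mathcal A_M$ with $a_0\ne0$, and put $g=ah$ and $r=e^{-1/L}$. The polynomial $a(rz)$ satisfies the conditions on $a$ in \eqref{eq:class}, and $h(rz)$ has $\ell_2$ norm at least $e^{-1}$. Therefore,
\begin{equation}
\sum_{j\ge0}r^{2j}g_j^2\ge e^{-2}\delta^2.
\end{equation}
Since $|g_j|\le B\sqrt L$ and $1-r^2\ge1/(2L)$, the terms with $j\ge N$ contribute at most $2B^2L^2e^{-2L}$. By \eqref{eq:delta}, this is $o(\delta^2)$. As $e^{-2}>1/8$, we conclude that for large $L$, uniformly in $a$ and $h$,
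\begin{equation}
\sum_{j<N}g_j^2\ge\delta^2/8. \label{eq:window}
\end{equation}

Now let $k\le n-N$, and suppose that $X_0,\ldots,X_{k-1}$ are known. Subtract their contribution from $Y_k,\ldots,Y_{k+N-1}$. Find the candidate for $(X_k,\ldots,X_{k+N-1})$ whose noiseless output in this window is nearest to the result, and keep its first symbol. By \eqref{eq:window}, this estimate of $X_k$ can be wrong only if the noise energy in the window is at least $\delta^2/32$. By Markov's inequality, this has probability at most $32L^2/(\gamma\delta^2)$, which tends to zero by \eqref{eq:delta} and the assumption $s>\lambda_M$.

Fano's inequality shows that the conditional entropy of $X_k$, given the earlier inputs and all the outputs, is $o(1)$ as $L\to\infty$, uniformly in $h$, $k$ and $n$. The remaining inputs, fewer than $N$ in number, contribute at most $N\ln M$ to the equivocation. Summing by the chain rule, dividing by $n$, and letting $n\to\infty$, we get $J_L\ge\ln M-o(1)$. Since $J_L\le\ln M$, the proof is complete. \hfill$\square$

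\section{Conclusion}\label{sec:conc}
We have shown that the worst-case loss of MLSE over unit-energy channels with $L$ taps is $\Theta(\sqrt L)$ dB for every fixed PAM alphabet, and that the information rate suffers a loss of the same order. The leading constant was found exactly for growing alphabets and for Gaussian inputs, and within a factor of at most two for each fixed alphabet. In all these cases, the bad channels that we exhibit are Chebyshev low-pass filters. It remains open whether $\ln(1/d_M(L))/\sqrt L$ converges for fixed $M$ and, if it does, where its limit lies in $[\sqrt{2\ln M},\sqrt{2\lambda_M}]$.

\appendices
\numberwithin{equation}{section}

\section{Proof of Lemma \ref{lem:circle}}\label{app:circle}
For $|z|<1$, the bound on the coefficients of $a$ and the Cauchy--Schwarz inequality give, respectively,
\begin{equation}
|a(z)|\le\frac B{1-|z|},\qquad\kappa|a(z)h(z)|\le\frac{B}{\sqrt{1-|z|^2}}.
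\end{equation}
Squaring and adding, we obtain
\begin{equation}
|a(z)|^2\big(1+\kappa^2|h(z)|^2\big)\le B^2\,\frac{(1+|z|)^2+1-|z|^2}{(1-|z|^2)^2}\le\frac{4B^2}{(1-|z|^2)^2}. \label{eq:point}
\end{equation}
Let $z=(\rho+\zeta)/(1+\rho)$ with $\zeta=e^{i\theta}$, and write $\langle F\rangle=\frac1{2\pi}\int_0^{2\pi}P_\rho(\theta)F\,d\theta$. A direct calculation gives
\begin{equation}
1-|z|^2=\frac{\rho\,|1-\zeta|^2}{(1+\rho)^2}.
\end{equation}
In particular, $|z|<1$ except at $\zeta=1$. By the equality case of \eqref{eq:jensen}, $\langle\ln|1-\zeta|\rangle=\ln(1+\rho)$, and so
\begin{equation}
\langle\ln(1-|z|^2)\rangle=\ln\rho.
\end{equation}
The point $\zeta=-\rho$ corresponds to $z=0$. Hence, \eqref{eq:jensen} also gives $\langle\ln|a(z)|\rangle\ge\ln|a_0|\ge0$. Taking half the logarithm of \eqref{eq:point} and averaging, we find
\begin{equation}
\Big\langle\tfrac12\ln\big(1+\kappa^2|\tilde h(\zeta)|^2\big)\Big\rangle\le\ln\frac{2B}\rho.
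\end{equation}
The integrand is nonnegative, and $P_\rho\ge(1-\rho)/(1+\rho)$. Thus, the left-hand side is at least $\frac{1-\rho}{1+\rho}C(\kappa\tilde h)$, which proves the lemma. \hfill$\square$

\section{Proof of Lemma \ref{lem:det}}\label{app:det}
Let $n=N+L-1$ and $T=T_N(p)$. Fix $\theta$, and put $z_k=e^{i(\theta+2\pi k/n)}$ for $0\le k<n$. The matrix $F=(z_k^j/\sqrt n)_{0\le k,j<n}$ is unitary. If $\deg x<N$, then both $x$ and $px$ have degree less than $n$. Therefore,
\begin{equation}
\norm x_2^2+\norm{px}_2^2=\frac1n\sum_{k=0}^{n-1}\big(1+|p(z_k)|^2\big)|x(z_k)|^2.
\end{equation}
This shows that $I+T^{\mathsf T}T$ is the leading $N\times N$ principal submatrix of $F^*DF$, where $D$ is diagonal with entries $1+|p(z_k)|^2$. By eigenvalue interlacing, its determinant is at most the product of the $N$ largest diagonal entries of $D$. Since all these entries are at least one,
\begin{equation}
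\ln\det(I+T^{\mathsf T}T)\le\sum_{k=0}^{n-1}\ln\big(1+|p(z_k)|^2\big).
\end{equation}
The left-hand side does not depend on $\theta$, and the average of the right-hand side over $\theta\in[0,2\pi]$ is $2nC(p)$. \hfill$\square$

\end{document}
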